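\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A single-annulus square function along measurable vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert transform along vector fields, square function, stopping-time, maximal directional Hilbert transform}

\begin{abstract}
Lacey and Li showed that the Hilbert transform along any measurable planar vector field is bounded on $L^p$, $p>2$, for functions with frequencies in one annulus. We show that the vector-valued form of their theorem, in which the annuli are summed in $\ell^2$, is false for every $p$. We also measure the failure. For fields taking $N$ equally spaced directions, the weak $L^2$ norm of the square function has exact order $\sqrt{\log\log N}$. The upper bound compares the operator with a smoother one and then removes the stopping-time, steps that have parallels in work of Pierce and Yung. The same argument bounds the weak $L^2$ norm of the maximal Hilbert transform over any $N$ directions with separation $\delta$ by $C\sqrt{\log N\,\log\log(1/\delta)}$. For equally spaced directions this improves a bound of Demeter and Di Plinio.
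\end{abstract}

\maketitle

\section{Introduction}

A fundamental theorem of Lacey and Li \cite{LL1} concerns the Hilbert transforms along lines in the plane,
\[
H_uf(x,y)=\mathrm{p.v.}\int_\R f(x-t,y-ut)\,\frac{dt}{t},
\]
when the slope $u$ is chosen by an arbitrary measurable stopping-time $u(z)$, $z=(x,y)$. We write $H_{u(\cdot)}f(z)=H_{u(z)}f(z)$. Because of the Besicovitch set, this operator need not be bounded on any $L^p$. The obstruction disappears if the frequencies of $f$ are confined to one annulus
\[
\Acal_k=\{\zeta\in\R^2: 2^{k-1}\le|\zeta|\le 2^{k+1}\}.
\]

\begin{letterthm}[Lacey and Li]\label{thmA}
Let $u:\R^2\to\R$ be measurable, and let $\hat f$ be supported in $\Acal_k$. Then
\[
\|H_{u(\cdot)}f\|_{2,\infty}\le A\|f\|_2,\qquad \|H_{u(\cdot)}f\|_p\le A_p\|f\|_p\quad(2<p<\infty),
\]
with constants independent of $u$ and $k$.
\end{letterthm}

Here $\|h\|_{2,\infty}=\sup_{\lambda>0}\lambda|\{|h|>\lambda\}|^{1/2}$. We shall use only the first inequality, which is also recorded in Chapter 1 of \cite{LL2}. The theorem contains Carleson's theorem on Fourier series \cite{Car}. A radial example shows that the weak $L^2$ bound cannot be made strong.

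\subsection{A vector-valued setting}
Let $P_k$ be smooth Littlewood--Paley projections, with real radial multipliers supported in $\Acal_k$ and $\sum_kP_k=I$. The natural way to pass from one annulus to all of them would be the inequality
\begin{equation}\label{goal}
\Big\|\Big(\sum_{k\in\Z}|H_{u(\cdot)}P_kf|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p ,\qquad 2<p<\infty,
\end{equation}
for all measurable $u$. The Besicovitch set does not rule this out, and several related statements are true. Bateman and Thiele \cite{BT} proved a version of \eqref{goal}, for $p>3/2$, when $u$ depends only on $x$. Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} proved it for all measurable $u$ when the Hilbert transform is replaced by an average at a single scale. For Lipschitz fields, the truncated transform itself is now known to be bounded on $L^2$ \cite{OAI}. To our knowledge \eqref{goal} has remained undecided for measurable fields. The recent survey of Di Plinio and Parissis \cite{DP} singles out vector-valued single-annulus estimates as a place where new ideas are needed.

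Much of the interest in \eqref{goal} comes from finite sets of slopes. For a set $V$ with $N$ elements, put
\[
H_Vf=\max_{u\in V}|H_uf|,\qquad S_Vf=\max_{u\in V}\Big(\sum_k|H_uP_kf|^2\Big)^{1/2}.
\]
The norm of $H_V$ on $L^2$ is at least $c\sqrt{\log N}$ \cite{Kar}. It is at most $C_p\log N$ on $L^p$ for $2\le p<\infty$ \cite{Dem,DD}. The inequality of Chang, Wilson and Wolff \cite{CWW}, used as in \cite{GHS,Dem}, controls $H_V$ by a square function at the cost of a factor $\sqrt{\log N}$. Thus a uniform bound for $S_V$ is the expected route to the conjectured weak $L^2$ bound $\sqrt{\log N}$ for $H_V$; see \cite{DP}. For equally spaced slopes, and more generally for Vargas sets, the best known result is
\begin{equation}\label{DDbound}
\|H_Vf\|_{2,\infty}\le C\sqrt{\log N}\,(\log\log N)^6\,\|f\|_2,
\end{equation}
due to Demeter and Di Plinio \cite{DD}.

\subsection{Statement of results}
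Our main result is that \eqref{goal} is false. We call $V\subset[0,1]$ \emph{$\delta$-dense} if every point of $[0,1]$ is within $\delta$ of $V$.

\begin{thm}\label{thm_lower}
Let $1<p<\infty$. There are $c_p,\delta_p>0$ with the following property. If $\delta\le\delta_p$ and $V\subset[0,1]$ is finite and $\delta$-dense, then there is a Schwartz function $f$ with $\|f\|_p\le1$ and
\[
\big|\{z\in[0,1]^2: S_Vf(z)>c_p\sqrt{\log\log(1/\delta)}\}\big|\ge\tfrac12 .
\]
Consequently there is a measurable $u:\R^2\to[0,1]$ for which the operator on the left of \eqref{goal} is not even of weak type $(p,p)$.
\end{thm}

Our second result shows that this rate is the correct one in weak $L^2$.

\begin{thm}\label{thm_upper}
Let $0<\delta\le1/100$ and let $V\subset[-1,1]$ be $\delta$-separated. If $f_k\in L^2$ and $\hat f_k$ is supported in $\Acal_k$ for each $k$, then
\[
\Big\|\max_{u\in V}\Big(\sum_k|H_uf_k|^2\Big)^{1/2}\Big\|_{2,\infty}\le C\sqrt{\log\log(1/\delta)}\,\Big(\sum_k\|f_k\|_2^2\Big)^{1/2}.
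\]
\end{thm}

Together the two theorems give, for large $N$,
\[
\|S_V\|_{L^2\to L^{2,\infty}}\simeq\sqrt{\log\log N}\qquad\text{when } V=\{0,\tfrac1N,\tfrac2N,\dots,1\}.
\]
The loss is small enough that the square function still improves on \eqref{DDbound}.

\begin{thm}\label{thm_max}
Let $0<\delta\le 1/100$ and let $V\subset[-1,1]$ be a $\delta$-separated set with $N\ge2$ elements. Then
\[
\|H_Vf\|_{2,\infty}\le C\sqrt{\log N\,\log\log(1/\delta)}\;\|f\|_2 .
\]
\end{thm}

For equally spaced slopes this replaces the exponent $6$ in \eqref{DDbound} by $1/2$. The same bound holds for every set with separation at least $\exp(-(\log N)^{O(1)})$, with no assumption on its structure.

We do not prove the conjectured bound $\sqrt{\log N}$ for $H_V$, nor an analogue of Theorem \ref{thm_upper} for $p>2$. Theorem \ref{thm_lower} shows that the conjecture cannot be reached through a uniform bound for $S_V$.

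\subsection{Outline of the paper}
Section \ref{sec_anatomy} describes the ideas and their sources. Sections \ref{sec_poly} and \ref{sec_smooth} contain preliminary lemmas, and the latter ends with the statement of the key Proposition \ref{prop_key}. Theorem \ref{thm_lower} is proved in Section \ref{sec_lower}. In Sections \ref{sec_upper} and \ref{sec_max} we deduce Theorems \ref{thm_upper} and \ref{thm_max} from the proposition, which is proved in Section \ref{sec_key}.

Throughout, $e(t)=e^{2\pi it}$, so that $H_u$ has multiplier $-i\pi\sgn(\xi+u\eta)$. Implied constants are absolute unless a subscript says otherwise.

\section{Anatomy of the proofs}\label{sec_anatomy}

This section is motivation only; the proofs do not depend on it.

In the radial example, $f$ is a periodic array of unit bumps with spacing $M$, and the field points at the nearest bump. At distance $r$ from a bump the transform has size $1/r$. The mean of $|H_{u(\cdot)}f|^2$ therefore exceeds the mean of $|f|^2$ by a factor $\log M$. The excess is spread over many level sets, so neither estimate in Theorem \ref{thmA} detects it. A sum of $M^2$ independent copies does detect it, because the law of large numbers turns a mean into a typical value.

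The difficulty is that one field must serve all the copies. The radial example fixes the slope only up to an error that is a negative power of $M$. We place the next copy inside this margin, using a shear and an anisotropic dilation, and give it a much higher frequency. After $M^2$ steps we have used about $\exp(CM^2\log M)$ slopes, which explains the iterated logarithm. Nested choices of direction on widely separated annuli appear in the work of Karagulyan \cite{Kar}. Realizing independent variables at widely separated frequencies is a device of Bourgain \cite{Bou}.

For the upper bound, the obvious attempt is to move the maximum over $u$ inside the sum over $k$. This lets each annulus have its own radial field, and it costs $\sqrt{\log N}$. We must use the fact that all annuli share the stopping-time.

Here our plan has a parallel in the work of Pierce and Yung \cite{PY} on the polynomial Carleson operator along the paraboloid. They compare a singular maximal operator with a smoother one by means of a Littlewood--Paley decomposition and a square function. They then arrange that the remaining majorants do not depend on the troublesome stopping-time. Our smoother operator is the Hilbert transform truncated at $1/\delta$ wavelengths. It is local, so the average of its square over a large enough dyadic square has a majorant independent of $u$.

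Pierce and Yung reach their majorants by $TT^*$ and van der Corput estimates. We use instead an exponential martingale inequality of Freedman's type \cite{Fre}. A sum of many small terms is, with overwhelming probability, not much larger than the sum of their coarse averages. A choice among $N$ slopes cannot change this. The terms that are not small occupy only $O(\log\log(1/\delta))$ dyadic sizes, and Theorem \ref{thmA} handles each size.

\section{Preliminary lemmas: a trigonometric polynomial}\label{sec_poly}

We begin with a periodic form of the radial example. Let $M\ge512$ be a power of two, and set
\[
\Gamma=\{(a,b)\in\Z^2:|a|\le2M,\ M<b\le2M\},\qquad \kappa=(\#\Gamma)^{-1/2}.
\]
For $(x,y)\in\T^2=\R^2/\Z^2$ and $\beta\in\R$, define
\[
g(x,y)=\kappa\sum_{\Gamma}e(ax+by),\qquad
g_\beta(x,y)=-i\pi\kappa\sum_\Gamma\sgn(a+\beta b)\,e(ax+by).
\]
Then $\|g\|_2=1$, $|g|\le3M$ and $|g_\beta|\le10M$. Let $\Bcal$ be the set of odd multiples of $1/(4M)$ in $(0,1)$, and put $m=\max_{\beta\in\Bcal}|g_\beta|$.

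\begin{lemma}\label{lemma_g}
\emph{(i)} If $\beta\in\Bcal$ and $|\beta'-\beta|<1/(8M^2)$, then $g_{\beta'}=g_\beta$.

\emph{(ii)} We have $\int_{\T^2}m^2\ge\frac1{100}\log(M/400)$.
\end{lemma}

\begin{proof}
Let $\beta=j/(4M)$ with $j$ odd, and let $(a,b)\in\Gamma$. Since $4M$ is a power of two larger than $b$, it does not divide $jb$. Hence $|a+\beta b|\ge1/(4M)$, and (i) follows from $b\le2M$.

For (ii), put $n_b=\lceil-\beta b\rceil$. Summing two geometric series gives
\[
\sum_{|a|\le2M}\sgn(a+\beta b)e(ax)=\frac{e((2M+1)x)+e(-2Mx)-2e(n_bx)}{e(x)-1}.
\]
For $0<x<1/2$ it follows that
\[
|g_\beta(x,y)|\ge\frac{\kappa}{x}\Big(\Big|\sum_be(n_bx+by)\Big|-\Big|\sum_be(by)\Big|\Big).
\]
Suppose that $4/M\le x\le1/100$ and $x/4\le y\le x/2$. Choose $\beta\in\Bcal$ within $1/(4M)$ of $y/x$. Then
\[
|n_bx+by|\le|n_b+\beta b|\,x+b\,|y-\beta x|\le\tfrac32x ,
\]
so the first sum over $b$ has real part at least $0.99M$. The second has modulus at most $1/(2y)\le M/2$. Since $\kappa M\ge1/\sqrt5$, we obtain $m(x,y)\ge1/(5x)$. Integrating $m^2$ over this region gives (ii).
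\end{proof}

\section{Preliminary lemmas: a smoother operator and dyadic averages}\label{sec_smooth}

\subsection{A smoother operator}
Let $V$ and $\delta$ be as in Theorem \ref{thm_upper}, and let $w$ be the least integer with $2^w\ge4/\delta$. Thus $\#V\le2^w$ and $\log w\simeq\log\log(1/\delta)$. Fix a real, even $\phi\in C_c^\infty([-1,1])$ equal to $1$ near the origin, and define
\[
J_{u,k}f(x,y)=\mathrm{p.v.}\int_\R f(x-t,y-ut)\,\phi(2^k\delta t)\,\frac{dt}t .
\]

\begin{lemma}\label{lemma_J}
The operators $J_{u,k}$ are uniformly bounded on $L^2$. If $\hat f_k$ is supported in $\Acal_k$ and $h_{u,k}=J_{u,k}f_k$, then
\begin{align}
\sum_{u\in V}\|H_uf_k-h_{u,k}\|_2^2&\lesssim\|f_k\|_2^2,\label{J1}\\
\big\|\max_{u\in V}|h_{u,k}|\big\|_{2,\infty}&\lesssim\|f_k\|_2,\label{J2}\\
\int_Q|h_{u,k}|^2&\lesssim\int_{3Q}|f_k|^2.\label{J3}
\end{align}
In \eqref{J3}, $Q$ is any axis-parallel square of side at least $2^{w-k}$.
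\end{lemma}

\begin{proof}
The multiplier of $H_u-J_{u,k}$ is $\mu((\xi+u\eta)/(2^k\delta))$, where $\mu$ is the Fourier transform of $(1-\phi(t))/t$. The function $\mu$ is bounded, and two integrations by parts give $|\mu(s)|\lesssim(1+|s|)^{-2}$. In particular the $J_{u,k}$ are uniformly bounded on $L^2$.

Let $(\xi,\eta)\in\Acal_k$. If $|\eta|\ge2^{k-3}$, the arguments of $\mu$ for distinct $u\in V$ are $\frac18$-separated. If $|\eta|<2^{k-3}$, then $|\xi+u\eta|\ge2^{k-2}$, so each argument has modulus at least $1/(4\delta)$. In both cases $\sum_u|\mu|^2\lesssim1$, and \eqref{J1} follows by Plancherel's theorem.

Now \eqref{J2} follows from \eqref{J1} and Theorem \ref{thmA}, applied with a measurable $u(z)\in V$ that maximizes $|H_uf_k(z)|$. Finally, $h_{u,k}=J_{u,k}(\one_{3Q}f_k)$ on $Q$, which gives \eqref{J3}.
\end{proof}

\subsection{Dyadic averages}
Let $\E_n$ denote averaging over the dyadic squares of side $2^{-n}$, and put $\D_n=\E_n-\E_{n-1}$. We call a function \emph{$n$-measurable} if it is constant on these squares. The next lemma is the usual supermartingale bound, in a form suited to infinite measure.

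\begin{lemma}\label{lemma_exp}
Let $n_0<n_1<\dots<n_r$ and $X=X_1+\dots+X_r$, where $X_i$ is real, $n_i$-measurable, and satisfies $\E_{n_{i-1}}e^{X_i}\le1$. Then for $t\ge2$ and every dyadic square $Q$ of side $2^{-n_0}$,
\[
|\{z\in Q:X(z)>t\}|\le-2e^{-t}\int_QX .
\]
\end{lemma}

\begin{proof}
Successive conditioning gives $\int_Qe^X\le|Q|$, so $\int_Q(e^X-1-X)\le-\int_QX$. The integrand on the left is nonnegative, and it is at least $e^t/2$ where $X>t$.
\end{proof}

We also need the standard comparison between $\D_j$ and the annulus $\Acal_k$. Fix a Schwartz function $\psi$ with $\hat\psi=1$ on $\Acal_0$ and $\hat\psi(0)=0$. Put $\psi_k=4^k\psi(2^k\cdot)$ and
\[
K_{jk}(z,z')=\D_j[\psi_k(\cdot-z')](z).
\]
If $\hat h$ is supported in $\Acal_k$, then $\D_jh(z)=\int K_{jk}(z,z')h(z')\,dz'$.

\begin{lemma}\label{lemma_K}
For every dyadic square $Q$ of side at least $2^{1-j}$,
\begin{equation}\label{Kbounds}
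\int|K_{jk}(z,z')|\,dz'\lesssim2^{-|j-k|},\qquad
\int_Q|K_{jk}(z,z')|\,dz\le2\int_Q|\psi_k(z-z')|\,dz .
\end{equation}
The operator with kernel $|K_{jk}|$ has norm $O(2^{-|j-k|/2})$ on $L^2$ and on $L^{2,\infty}$.
\end{lemma}

\begin{proof}
If $k\le j$, then $K_{jk}(z,\cdot)$ is an average of differences $\psi_k(z_1-\cdot)-\psi_k(z_2-\cdot)$ with $|z_1-z_2|\lesssim2^{-j}$. Each has $L^1$ norm $O(2^{k-j})$. If $k>j$ and $R$ is a square of side $2^{-j}$ or $2^{1-j}$, we use $\int\psi=0$ to write
\[
\frac1{|R|}\int_R\psi_k(z-z')\,dz=\frac1{|R|}\int\psi_k(v)\big(\one_R(z'+v)-\one_R(z')\big)\,dv .
\]
This has norm $O(2^{j-k})$ in $L^1(dz')$. The first bound in \eqref{Kbounds} follows. The second holds because $\E_j$ and $\E_{j-1}$ are contractions on $L^1(Q)$. The last assertion follows by interpolation between $L^1$ and $L^\infty$.
\end{proof}

\subsection{Removing the stopping-time}
The following proposition is the main step in both upper bounds.

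\begin{prop}\label{prop_key}
Let $w\ge2$ be an integer and $V$ a set with at most $2^w$ elements. For $u\in V$ and $k\in\Z$, let $a_{u,k}\ge0$ be $(k+w)$-measurable. Suppose that there are numbers $c_k$ with
\begin{align}
\big\|\max_ua_{u,k}\big\|_{2,\infty}&\le c_k,\label{hypa}\\
\int\max_u\E_{k-3w}(a_{u,k}^2)&\le c_k^2.\label{hypb}
\end{align}
Then
\[
\Big\|\max_u\Big(\sum_ka_{u,k}^2\Big)^{1/2}\Big\|_{2,\infty}\lesssim\sqrt{\log w}\,\Big(\sum_kc_k^2\Big)^{1/2}.
\]
\end{prop}

\section{The proof of Theorem \ref{thm_lower}}\label{sec_lower}

\subsection{The slopes}
Let $M$ be the largest power of two with $(32M^2)^{-M^2}\ge\delta$, so that $\log M\simeq\log\log(1/\delta)$. Put
\[
L=M^2,\qquad\theta_l=(32M^2)^{1-l}\quad(1\le l\le L+1).
\]
Thus $\theta_{L+1}\ge\delta$. Given $s_1\in[0,\theta_2]$, define $\Sigma_1=\{s_1\}$ and $\Sigma_{l+1}=\Sigma_l+\theta_l\Bcal$. All these sets lie in $[0,1]$, because $1-1/(4M)+3\theta_2<1$. By avoiding finitely many values of $s_1$, we arrange that
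\begin{equation}\label{generic}
\theta_la+(u-s)b\ne0\qquad(l\le L,\ s\in\Sigma_l,\ u\in V,\ (a,b)\in\Gamma).
\end{equation}

Let $A_{l,s}(x,y)=(\theta_lx,\,y-sx)$. The function $g(\Lambda A_{l,s}z)$ has the frequencies $(\xi,\eta)=\Lambda(\theta_la-sb,\,b)$. Their lengths lie between $M\Lambda$ and $5M\Lambda$, and
\[
\xi+u\eta=\Lambda\theta_l\Big(a+\frac{u-s}{\theta_l}\,b\Big).
\]
Let $\chi$ be a Schwartz function with compactly supported Fourier transform. By \eqref{generic}, for all large $\Lambda$ and all $u\in V$, the multiplier of $H_u$ is constant on the translate of $\operatorname{supp}\hat\chi$ by each of these frequencies. Hence
\begin{equation}\label{commute}
H_u\big[\chi\cdot g(\Lambda A_{l,s}\,\cdot)\big](z)=\chi(z)\,g_{(u-s)/\theta_l}(\Lambda A_{l,s}z).
\end{equation}

\subsection{The inductive construction}
Let $Q_0=[0,1]^2$. Fix a measurable map $\beta:\T^2\to\Bcal$ with $|g_{\beta(\omega)}(\omega)|=m(\omega)$, an integer $q\ge\max(2,p/2)$, and a small $\varepsilon>0$. The last will be chosen in terms of $M$ and $p$. We construct measurable maps $s_l:Q_0\to\Sigma_l$, starting with the constant $s_1$.

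Suppose $s_l$ is given, and put $E_{l,s}=\{z\in Q_0:s_l(z)=s\}$. Choose Schwartz functions $\chi_{l,s}$ with compactly supported Fourier transforms such that
\[
\rho_l:=\sum_{s\in\Sigma_l}|\chi_{l,s}-\one_{E_{l,s}}|\qquad\text{satisfies}\qquad\|\rho_l\|_p\le\varepsilon .
\]
For a large number $\Lambda_l$, define
\[
f_l(z)=\sum_{s\in\Sigma_l}\chi_{l,s}(z)\,g(\Lambda_lA_{l,s}z),
\]
and for $z\in Q_0$ define
\[
\omega_l(z)=\Lambda_lA_{l,s_l(z)}z\bmod\Z^2,\qquad s_{l+1}(z)=s_l(z)+\theta_l\,\beta(\omega_l(z)).
\]
We take $\Lambda_l$ so large that the following hold.
\begin{enumerate}
\item[(a)] The identity \eqref{commute} holds with $\Lambda=\Lambda_l$ and $\chi=\chi_{l,s}$, for all $s\in\Sigma_l$ and $u\in V$.
\item[(b)] $\hat f_l$ is supported in $\{M\Lambda_l/2\le|\zeta|\le6M\Lambda_l\}$, and $\Lambda_l\ge1000\Lambda_{l-1}$ if $l\ge2$.
\item[(c)] Whenever $\Phi_1,\dots,\Phi_l$ belong to the finite family $\{|g|^{2j},m^{2j}:0\le j\le q\}$,
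\[
\Big|\int_{Q_0}\prod_{i\le l}\Phi_i(\omega_i)-\int_{Q_0}\prod_{i<l}\Phi_i(\omega_i)\cdot\int_{\T^2}\Phi_l\Big|\le\varepsilon .
\]
\end{enumerate}
To see that (c) is possible, let $h\in L^1(\R^2)$, let $\Phi$ be continuous on $\T^2$, and let $A$ be invertible. The Riemann--Lebesgue lemma and uniform approximation of $\Phi$ by trigonometric polynomials give $\int h(z)\Phi(\Lambda Az)\,dz\to\int h\cdot\int\Phi$ as $\Lambda\to\infty$. We apply this on each $E_{l,s}$.

\subsection{The law of large numbers}
On $Q_0$ put
\[
X=\frac1L\sum_{l=1}^L|g(\omega_l)|^2,\qquad Y=\frac1L\sum_{l=1}^Lm(\omega_l)^2,
\]
and let $\nu=\int_{\T^2}m^2$. By Lemma \ref{lemma_g}, $\nu\gtrsim\log M$ for large $M$.

Suppose for a moment that the $\omega_l$ were independent and uniformly distributed. Since $L=M^2$, the variable $X$ would be a sum of independent terms in $[0,9]$ with total mean $1$. The mean of $e^{X/9}$ would be at most $e^{2/9}$, so that of $X^q$ would be $O_q(1)$. Likewise $Y$ would be a sum of independent terms in $[0,100]$, with mean $\nu$ and variance at most $100\nu$.

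By (c), the actual moments of $X$ and of $Y$ of order at most $q$ differ from these by $O_{M,q}(\varepsilon)$. For small $\varepsilon$ and large $M$, Chebyshev's inequality therefore gives
\begin{equation}\label{LLN}
\|X^{1/2}\|_{L^p(Q_0)}\lesssim_p1,\qquad|\{z\in Q_0:Y(z)\ge\nu/4\}|\ge\tfrac34 .
\end{equation}

\subsection{Conclusion}
Let $f=L^{-1/2}\sum_lf_l$. We have $|f_l-\one_{Q_0}g(\omega_l)|\le3M\rho_l$. By (b), the Littlewood--Paley inequality and \eqref{LLN},
\[
\|f\|_p\lesssim_p\Big\|\Big(\frac1L\sum_l|f_l|^2\Big)^{1/2}\Big\|_p\le\|X^{1/2}\|_{L^p(Q_0)}+3L\varepsilon\lesssim_p1 .
\]

Now fix $z\in Q_0$, and choose $u\in V$ within $\delta$ of $s_{L+1}(z)$. For each $l\le L$ we have $|u-s_{l+1}(z)|\le\theta_{l+1}+\dots+\theta_{L+1}<2\theta_{l+1}$, and hence
\[
\Big|\frac{u-s_l(z)}{\theta_l}-\beta(\omega_l(z))\Big|<\frac1{16M^2}.
\]
By (a) and Lemma \ref{lemma_g}(i), this single slope satisfies
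\[
|H_uf_l(z)|\ge m(\omega_l(z))-10M\rho_l(z)\qquad\text{for every }l\le L.
\]
By (b), $L^{-1/2}f_l$ is a sum of at most seven of the functions $P_kf$, and different $l$ use different $k$. Therefore
\[
\sqrt7\,S_Vf(z)\ge\Big(\frac1L\sum_l|H_uf_l(z)|^2\Big)^{1/2}\ge Y(z)^{1/2}-10\sum_l\rho_l(z).
\]
For small $\varepsilon$, the subtracted term is at most $1$ outside a set of measure $1/4$. By \eqref{LLN}, $S_Vf\gtrsim\sqrt{\log M}$ on a subset of $Q_0$ of measure at least $1/2$. Dividing $f$ by a constant depending on $p$ proves the first assertion.

For the second, take $\delta_n\to0$ and $\delta_n$-dense sets $V_n$. Translate the $n$th example to the square $Q_0+(2n,0)$. On that square let $u(z)\in V_n$ be a measurable choice of slope attaining the maximum in $S_{V_n}$, and put $u=0$ off these squares. The translated examples show that no weak type $(p,p)$ bound holds for this $u$. \qed

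\section{The proof of Theorem \ref{thm_upper}}\label{sec_upper}

Let $w$ and $h_{u,k}=J_{u,k}f_k$ be as in Section \ref{sec_smooth}. Since $h_{u,k}$ has its frequencies in $\Acal_k$, the Poincar\'e inequality on dyadic squares gives
\[
\|h_{u,k}-\E_{k+w}h_{u,k}\|_2\lesssim2^{-k-w}\|\nabla h_{u,k}\|_2\lesssim2^{-w}\|f_k\|_2 .
\]
Combining this with \eqref{J1} and $\#V\le2^w$, we see that the square function
\[
R_k=\Big(\sum_{u\in V}|H_uf_k-\E_{k+w}h_{u,k}|^2\Big)^{1/2}
\]
satisfies $\|R_k\|_2\lesssim\|f_k\|_2$. Put $a_{u,k}=|\E_{k+w}h_{u,k}|$. Then
\[
\max_u\Big(\sum_k|H_uf_k|^2\Big)^{1/2}\le\Big(\sum_kR_k^2\Big)^{1/2}+\max_u\Big(\sum_ka_{u,k}^2\Big)^{1/2},
\]
and the first term on the right has $L^2$ norm $\lesssim(\sum_k\|f_k\|_2^2)^{1/2}$.

To the second term we apply Proposition \ref{prop_key} with $c_k=C\|f_k\|_2$. Hypothesis \eqref{hypa} follows from Theorem \ref{thmA}, since $\max_ua_{u,k}\le\max_u|H_uf_k|+R_k$. For \eqref{hypb}, let $Q$ be a dyadic square of side $2^{3w-k}$. Jensen's inequality and \eqref{J3} give
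\[
\max_u\int_Qa_{u,k}^2\le\max_u\int_Q|h_{u,k}|^2\lesssim\int_{3Q}|f_k|^2,
\]
and we sum over $Q$. This proves the theorem. \qed

\section{The proof of Theorem \ref{thm_max}}\label{sec_max}

\subsection{An approximation}
We may assume that $f$ is real and $\|f\|_2=1$. Put
\[
f_k=P_kf,\qquad h_{u,k}=J_{u,k}f_k,\qquad F_u=\sum_kh_{u,k}.
\]
The annuli have bounded overlap, so Lemma \ref{lemma_J} gives
\[
\|F_u\|_2\lesssim1,\qquad\sum_{u\in V}\|H_uf-F_u\|_2^2\lesssim1 .
\]
It therefore suffices to bound $\max_u|F_u|$.

\subsection{The martingale square function}
Define
\[
a_{u,j}=(\E_{j-1}|\D_jF_u|^2)^{1/2},\qquad G=\max_u\Big(\sum_ja_{u,j}^2\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{Gbound}
\|G\|_{2,\infty}\lesssim\sqrt{\log w}.
\end{equation}
This will follow from Proposition \ref{prop_key} with $c_j=C\sum_k2^{-|j-k|/4}\|f_k\|_2$, for which $\sum_jc_j^2\lesssim1$. The functions $a_{u,j}$ are $(j-1)$-measurable, so it remains to check the two hypotheses.

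By Lemma \ref{lemma_K} and \eqref{J2},
\[
\big\|\max_u|\D_jh_{u,k}|\big\|_{2,\infty}\lesssim2^{-|j-k|/2}\|f_k\|_2 .
\]
Since $L^{2,\infty}$ is normable, we may sum over $k$. On each dyadic square of side $2^{1-j}$, the function $a_{u,j}$ is at most the largest of the four values of $|\D_jF_u|$. This proves \eqref{hypa}.

For \eqref{hypb}, note that $\E_{j-3w}(a_{u,j}^2)=\E_{j-3w}|\D_jF_u|^2$. By the triangle inequality it is enough to show that
\begin{equation}\label{coarse}
\int\max_u\E_{j-3w}|\D_jh_{u,k}|^2\lesssim2^{-|j-k|/2}\|f_k\|_2^2 .
\end{equation}
If $k<j-2w$, we replace the maximum by a sum. Lemma \ref{lemma_K} then bounds the left side by $C2^w2^{-|j-k|}\|f_k\|_2^2$, which suffices.

If $k\ge j-2w$, let $Q$ be a dyadic square of side $2^{3w-j}\ge2^{w-k}$. The Cauchy--Schwarz inequality, \eqref{Kbounds} and \eqref{J3} give
\begin{align*}
\int_Q|\D_jh_{u,k}|^2&\lesssim2^{-|j-k|}\int|\psi_k(v)|\int_{Q-v}|h_{u,k}(z')|^2\,dz'\,dv\\
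&\lesssim2^{-|j-k|}\int|\psi_k(v)|\int_{3Q-v}|f_k(z')|^2\,dz'\,dv .
\end{align*}
The last expression does not depend on $u$. Summing over $Q$ proves \eqref{coarse}, and with it \eqref{Gbound}.

\subsection{The exponential estimate}
We finish with the argument of Chang, Wilson and Wolff \cite{CWW}. Fix $\lambda>0$, and put $t=2+2\log N$ and $\tau=\sqrt t/\lambda$. We have $|\D_jF_u|\le2a_{u,j}$ and $\E_{j-1}\D_jF_u=0$. Hoeffding's inequality therefore gives $\E_{j-1}e^{X_j}\le1$ for
\[
X_j=\pm\tau\D_jF_u-2\tau^2a_{u,j}^2 ,
\]
where the sign is the same for all $j$. Apply Lemma \ref{lemma_exp} to $X=\sum_{|j|\le n}X_j$ and sum over the squares $Q$. Since $\int\sum_ja_{u,j}^2=\|F_u\|_2^2$, we obtain
\[
|\{X>t\}|\le4e^{-t}\tau^2\|F_u\|_2^2\lesssim te^{-t}\lambda^{-2}.
\]
At a point where $G\le\lambda$ and $|\sum_{|j|\le n}\D_jF_u|>3\sqrt t\,\lambda$, we have $X>t$ for one of the two signs. The partial sums converge to $F_u$ almost everywhere. Summing over $u$ and both signs, and using Fatou's lemma, we find that
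\[
|\{\max_u|F_u|>3\sqrt t\,\lambda\}|\le|\{G>\lambda\}|+CNte^{-t}\lambda^{-2}\lesssim\frac{\log w}{\lambda^2}.
\]
As $t\simeq\log N$ and $\log w\simeq\log\log(1/\delta)$, this proves the theorem. \qed

\section{The proof of Proposition \ref{prop_key}}\label{sec_key}

By monotone convergence we may assume that $a_{u,k}=0$ for all but finitely many $k$. We normalize $\sum_kc_k^2=1$. Fix $\lambda>0$, and put
\[
\sigma=\lambda/w,\qquad a_k^*=\max_ua_{u,k},\qquad\gamma_k=\max_u\E_{k-3w}(a_{u,k}^2).
\]
We will remove four exceptional sets, none of which depends on $u$.

\subsection{The large terms}
By \eqref{hypa}, the set $E_1=\bigcup_k\{a_k^*>\lambda\}$ has measure at most $\lambda^{-2}$. Splitting $(\sigma,\lambda]$ into dyadic ranges and using \eqref{hypa} on each, we get
\[
\int(a_k^*)^2\,\one_{\{\sigma<a_k^*\le\lambda\}}\le4\lceil\log_2w\rceil\,c_k^2 .
\]
Hence the set
\[
E_2=\Big\{\sum_k(a_k^*)^2\,\one_{\{\sigma<a_k^*\le\lambda\}}>\lambda^2\Big\}
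\]
has measure $O(\lambda^{-2}\log w)$. This is the only place where the factor $\log w$ enters.

\subsection{The small terms}
By \eqref{hypb}, the set $E_3=\{\sum_k\gamma_k>\lambda^2\}$ has measure at most $\lambda^{-2}$. Put $b_{u,k}=\min(a_{u,k}^2/\sigma^2,1)$. For each residue $r$ modulo $4w$, define
\[
X_{u,r}=\sum_{k\equiv r\ (\mathrm{mod}\ 4w)}\big(b_{u,k}-2\E_{k-3w}b_{u,k}\big).
\]
The $k$th term is $(k+w)$-measurable, and the preceding term of the progression is $(k-3w)$-measurable. Since $e^s\le1+2s$ on $[0,1]$,
\[
\E_{k-3w}e^{b_{u,k}}\le1+2\E_{k-3w}b_{u,k}\le\exp\big(2\E_{k-3w}b_{u,k}\big).
\]
Thus Lemma \ref{lemma_exp} applies, with $t=2w$, and gives
\[
|\{X_{u,r}>2w\}|\le2e^{-2w}\sum_{k\equiv r}\int b_{u,k}\le2e^{-2w}\sigma^{-2}\sum_{k\equiv r}c_k^2 .
\]
In the last step we used $\int a_{u,k}^2\le\int\gamma_k\le c_k^2$. Summing over $r$ and $u$, we see that $E_4=\bigcup_{u,r}\{X_{u,r}>2w\}$ has measure at most
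\[
2^{w+1}e^{-2w}w^2\lambda^{-2}\lesssim\lambda^{-2}.
\]

\subsection{Conclusion}
Outside $E_1\cup E_2\cup E_3\cup E_4$ we have, for every $u\in V$,
\begin{align*}
\sum_ka_{u,k}^2&\le\sum_k(a_k^*)^2\,\one_{\{\sigma<a_k^*\le\lambda\}}+\sigma^2\sum_kb_{u,k}\\
&\le\lambda^2+2\sum_k\gamma_k+\sigma^2\sum_rX_{u,r}\\
&\le3\lambda^2+8w^2\sigma^2=11\lambda^2 .
\end{align*}
The four sets have total measure $O(\lambda^{-2}\log w)$. This proves the proposition, and completes the proofs of Theorems \ref{thm_upper} and \ref{thm_max}. \qed

\end{document}
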